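\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbL}{\mathbb L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lra}{\longleftrightarrow}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Discontinuity and correlation length of the planar random-cluster
and Potts models with $q>4$, without the Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duminil-Copin, Gagnebin, Harel, Manolescu and
Tassion on the critical random-cluster and Potts models on $\bbZ^2$ with $q>4$. It covers
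\begin{enumerate}
\item the coexistence of several infinite-volume measures,
\item long-range order under wired or monochromatic boundary conditions, and
\item exponential decay under free boundary conditions, with the exact correlation length.
\end{enumerate}
We study one eigenvalue of the six-vertex transfer matrix, in which loops winding around a
cylinder receive a variable weight. The inversion relation, Parseval's identity and the maximum
principle control this eigenvalue until the weight reaches an explicit exponential threshold.
The exponent of the threshold is the inverse correlation length.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Baxter \cite{Bax73} predicted that the planar Potts model has a first-order transition exactly
when $q>4$. Continuity for $1\le q\le4$ was proved in \cite{DST}. Discontinuity for $q>4$ was
proved in \cite{DGHMT}, together with a formula for the critical correlation length that had been
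predicted in the physics literature \cite{KSZ,BW,BJ}.

Parts of this picture have since been simplified. Ray and Spinka \cite{RS} found a short
probabilistic proof of discontinuity. Combined with the dichotomy of \cite{DST}, it gives
exponential decay, but not the rate. D'Alimonte \cite{DA} recently computed the jumps of the
magnetization and of the edge density by probabilistic means. The analysis of the Bethe equations
was streamlined in \cite{DKKMT}. To our knowledge, however, the only rigorous route to the
correlation length still consists in constructing Bethe roots, proving that they condense, and
showing that they produce Perron--Frobenius eigenvectors. Here we prove the whole statement
without these steps, and without using the results of \cite{DGHMT,DKKMT,DST,RS}.

\subsection{Results for the Potts model}

Let $q\ge2$ be an integer and $G=(V,E)$ a finite subgraph of $\bbZ^2$. The Potts model at inverse
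temperature $\beta$ gives $\sigma\in\{1,\dots,q\}^V$ a probability proportional to
$\exp(\beta\sum_{\{x,y\}\in E}\ind[\sigma_x=\sigma_y])$. Let $\mu^0_\beta$ be the limit of these
measures as $G$ increases to $\bbZ^2$. For $1\le i\le q$, let $\mu^i_\beta$ be the limit when the
boundary spins are fixed to $i$. The critical point is $\beta_c=\log(1+\sqrt q)$ \cite{BD}.

Set $x_n=(\lfloor n/2\rfloor,\lfloor n/2\rfloor)$. For $q>4$, define $\lambda>0$ by
$2\cosh\lambda=\sqrt q$, and put
\begin{equation}\label{eq:R}
R=R(\lambda):=\sum_{k\ge0}\frac{4}{(2k+1)\sinh\big(\frac{\pi^2(2k+1)}{2\lambda}\big)}.
\end{equation}
This is a positive and increasing function of $\lambda$.

\begin{theorem}[{\cite[Theorem 1.1]{DGHMT}}]\label{thm:Potts}
For every integer $q>4$,
\begin{enumerate}
\item the measures $\mu^0_{\beta_c},\dots,\mu^q_{\beta_c}$ are ergodic and pairwise distinct
(so the first is not the average of the others);
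\item $\mu^i_{\beta_c}[\sigma_0=i]>1/q$ for $1\le i\le q$;
\item $\lim_{n\to\infty}-\frac1n\log\big(\mu^0_{\beta_c}[\sigma_0=\sigma_{x_n}]-\frac1q\big)=R$.
\end{enumerate}
\end{theorem}

\subsection{Results for the random-cluster model}

For a finite graph $G=(V,E)$ and $\omega\in\{0,1\}^E$, let $o(\omega)$ count the open edges and
$k(\omega)$ the clusters. We always work at the critical point $p_c=\sqrt q/(1+\sqrt q)$
\cite{BD}, where the free random-cluster measure is
\[
\phi^0_G[\omega]\ \propto\ \sqrt q^{\,o(\omega)}q^{k(\omega)}.
\]
The wired measure counts all clusters touching the boundary as one. We write $\phi^0$ and $\phi^1$
for the free and wired measures on the whole lattice, and $x\lra y$ when $x$ and $y$ are joined by
an open path.

\begin{theorem}[{\cite[Theorem 1.2]{DGHMT}}]\label{thm:RC}
For every real $q>4$,
\begin{enumerate}
\item $\phi^1\ne\phi^0$;
\item $\phi^1$-almost surely there is an infinite cluster;
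\item $\lim_{n\to\infty}-\frac1n\log\phi^0[0\lra x_n]=R>0$. Moreover,
\begin{equation}\label{eq:alt}
R=\lambda+2\sum_{k\ge1}\frac{(-1)^k}{k}\tanh(k\lambda),\qquad\text{and}\qquad
R\sim8\exp\Big(-\frac{\pi^2}{\sqrt{q-4}}\Big)\ \text{ as }q\searrow4.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Results for the six-vertex model}

Put $r=e^{-\lambda}$. For $u\in\bbC$, consider the weights
\[
a(u)=2r\sinh(\tfrac\lambda2-u),\qquad b(u)=2r\sinh(\tfrac\lambda2+u),\qquad
c=2r\sinh\lambda=1-r^2,
\]
and the matrices
\[
L^{++}=\begin{pmatrix}a&0\\0&b\end{pmatrix},\quad
L^{+-}=\begin{pmatrix}0&0\\c&0\end{pmatrix},\quad
L^{-+}=\begin{pmatrix}0&c\\0&0\end{pmatrix},\quad
L^{--}=\begin{pmatrix}b&0\\0&a\end{pmatrix},
\]
whose rows and columns are indexed by $+,-$. The sign $+$ stands for an arrow pointing right or
up. The $(k,l)$ entry of $L^{ij}$ is the weight of a vertex with arrows $i,j,k,l$ on its left,
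right, bottom and top.

Let $N=2n\ge4$ and $w\ge2$. Write $w=\alpha+\alpha^{-1}$ with $\alpha\ge1$. The transfer matrix is
\begin{equation}\label{eq:V}
V(z):=\sum_{i_1,\dots,i_N\in\{\pm1\}}\alpha^{i_1}\,
L^{i_1i_2}\otimes L^{i_2i_3}\otimes\dots\otimes L^{i_Ni_1},\qquad z=e^{2u}.
\end{equation}
It conserves the number of up arrows, and \emph{we restrict it to configurations with $n$ up
arrows}. The matrix $V(1)$ has non-negative entries. They are positive on the diagonal, and between
configurations which differ by the exchange of two adjacent arrows. Hence $V(1)$ is primitive.
Let $\Lambda_N(w)$ be its Perron--Frobenius eigenvalue.

\begin{theorem}\label{thm:6V}
For every $\lambda>0$ there are $\kappa_1,\delta,C>0$ such that, for all $N=2n\ge4$,
\begin{align}
\Big|\log\frac{\Lambda_N(w)}{\kappa_1^N}\Big|&\le Cwe^{-nR}
&&\text{if }\ 2\le w\le\delta e^{nR},\label{eq:upper}\\
\log\frac{\Lambda_N(w)}{\kappa_1^N}&\ge\frac{we^{-nR}}{C\sqrt n}
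&&\text{if }\ C\le w\le\delta e^{nR}.\label{eq:lower}
\end{align}
\end{theorem}

In the random-cluster model, $w$ is the weight of a loop winding around a cylinder. The theorem
says that such loops begin to matter when $w$ is about $e^{nR}$. It takes the place of the
auxiliary result \cite[Theorem 1.3]{DGHMT}, which compares blocks with different numbers of up
arrows. We neither need nor reprove that comparison.

The proof starts from the inversion relation method of Stroganov \cite{Str} and Baxter
\cite{Bax82}. Its finite-size form is due to Pearce \cite{Pea}; see also \cite{KSZ,KP}. The method
is known to be much quicker than the Bethe Ansatz, but it rests on analyticity assumptions (see the
discussion in \cite{Bax16}). What is needed is that the eigenvalue, as a function of $z$, has no
zero in a certain annulus, and that a remainder term is small. Our main contribution,
Lemma~\ref{lem:key}, is an estimate which yields both facts.

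Several other ingredients are borrowed. Deforming $\lambda$ to a point where the model is trivial
is an idea used for Bethe roots in \cite{YY,DGHMT}. The parameter $\alpha$ amounts to a horizontal
field, and the existence of a threshold field in the antiferroelectric phase is classical in physics
\cite{LW}. The loop correspondence is that of Baxter, Kelland and Wu \cite{BKW}. The exploration
and reflection arguments in Lemma~\ref{lem:RC} are adapted from \cite[Section 3.3]{DGHMT}.

\subsection{Organization of the paper}

\paragraph{Section 2: Study of the inversion relation.}
We derive a functional equation for the eigenvalue and show that the normalized eigenvalue has
modulus close to $1$ on an annulus.

\paragraph{Section 3: Proofs of the theorems.}
We deduce Theorem~\ref{thm:6V}. We then locate the threshold for $w$ a second time, in terms of the
correlation length, and obtain Theorems~\ref{thm:RC} and~\ref{thm:Potts}.

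\paragraph{Section 4: Fourier computations.}
We prove one identity between explicit functions, which contains \eqref{eq:alt}. This section does
not depend on the preceding results.

\section{Study of the inversion relation}

\subsection{The eigenvalue as a Laurent polynomial}

Let $L(u)$ be the operator on $\bbC^2\otimes\bbC^2$ with blocks $L^{ij}$, and let
$\Gamma=\operatorname{diag}(\alpha,\alpha^{-1})$. With subscripts indicating tensor factors,
\eqref{eq:V} reads $V=\Tr_0T_0(u)$, where $T_0(u)=\Gamma_0L_{01}(u)\cdots L_{0N}(u)$. We quote the
Yang--Baxter equation \cite[Sections 9.6--9.7]{BaxBook}, an identity between $8\times8$ matrices:
\begin{equation}\label{eq:YB}
L_{12}(u-v-\tfrac\lambda2)L_{13}(u)L_{23}(v)=L_{23}(v)L_{13}(u)L_{12}(u-v-\tfrac\lambda2).
\end{equation}
Let $\psi$ be the Perron--Frobenius eigenvector of $V(1)$ whose entries sum to $1$. The next two
lemmas are classical; we include their proofs.

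\begin{lemma}\label{lem:P}
We have $V(z)\psi=P(z)\psi$ for all $z\neq0$, where $P(z)=\sum_{k=-n}^nP_kz^k$ has real
coefficients satisfying $P_k=P_{-k}$ and $P_{\pm n}=w(-r^2)^n$.
\end{lemma}

\begin{proof}
The matrix $L_{00'}(u-v-\frac\lambda2)$ commutes with $\Gamma_0\Gamma_{0'}$ and is invertible for
generic $u,v$. By \eqref{eq:YB}, it conjugates $T_0(u)T_{0'}(v)$ into $T_{0'}(v)T_0(u)$. Taking the
trace over both factors $0,0'$ shows that the matrices $V(z)$ commute. Since $\Lambda_N(w)$ is
simple, $\psi$ is an eigenvector of each of them.

A row contains an even number of vertices of weight $c$, since the horizontal arrow is reversed
exactly at these. The entries of $V(z)$ are therefore real Laurent polynomials in $z$. Off the
diagonal there are at least two such vertices, so only powers $z^k$ with $|k|<n$ occur. Each
diagonal entry equals $w(ab)^n$, where
\begin{equation}\label{eq:ab}
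ab=r(1-rz)(1-r/z).
\end{equation}
This gives $P_{\pm n}$.

Let $\Pi$ be the reversal of all vertical arrows. Transposing $L^{ij}$ and reversing its vertical
arrows exchanges $a$ and $b$. Thus $\Pi V(1/z)=V(z)^{\mathsf T}\Pi$. Multiply by
$\psi^{\mathsf T}$ on the left and by $\psi$ on the right. As $\psi^{\mathsf T}\Pi\psi>0$, we get
$P(1/z)=P(z)$.
\end{proof}

\begin{lemma}[Inversion relation]\label{lem:inv}
Let $f(z)=(1-r^2z)(1-r^2/z)$. Then $P(rz)P(z/r)-f(z)^N$ vanishes to order at least $N$ at $z=1$.
\end{lemma}

\begin{proof}
This is the first step of the fusion procedure \cite{KRS}. In this proof, $L,a,b$ are evaluated at
$u+\frac\lambda2$, and $\tilde L,\tilde a,\tilde b$ at $u-\frac\lambda2$. Then
\[
V(z/r)V(rz)=\Tr_{00'}\big[\Gamma_0\Gamma_{0'}W_1\cdots W_N\big],\qquad W_m=L_{0m}\tilde L_{0'm}.
\]
We view $W$ as a matrix on the factors $0,0'$, with entries $W^{ij,kl}=L^{ik}\tilde L^{jl}$. The
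weights satisfy $a+\tilde b=0$ and $b\tilde a=c^2+a\tilde b=f(z)$. Multiplying out the $2\times2$
matrices therefore gives
\[
W^{+-,kl}+W^{-+,kl}=f(z)\,\ind[k\ne l]\,\mathrm{Id}.
\]
So $W$ is block triangular with respect to the subspace
$X=\{v\in\bbC^2\otimes\bbC^2:v_{+-}+v_{-+}=0\}$, and its block on the one-dimensional quotient is
$f(z)\,\mathrm{Id}$. The matrix $\Gamma_0\Gamma_{0'}$ also preserves $X$, and acts as $1$ on the
quotient. Hence the trace above is $f(z)^N\,\mathrm{Id}$ plus a trace over $X$.

At $u=0$, in terms of the matrix units $e_{i,j}$, we have $L^{ik}=c\,e_{-i,-k}$ and
$\tilde L^{jl}=c\,e_{l,j}$. Thus $W^{ij,kl}=c^2\ind[k\ne l]\,e_{-i,j}$, and $W$ vanishes on
$X\otimes\bbC^2$. Each of the $N$ factors $W_m$ in the trace over $X$ is therefore $O(u)$. It remains
to apply the identity to $\psi$.
\end{proof}

\subsection{Normalization}

The function
\[
g(z):=\prod_{j\ge0}\frac{1-r^{4j}z}{1-r^{4j+2}z}
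\]
satisfies $g(z)g(r^2z)=1-z$. It is holomorphic in $|z|<r^{-2}$, where its only zero is a simple zero
at $1$. Set
\begin{equation}\label{eq:E}
\kappa(z):=g(r^3z)g(r^3/z),\qquad
E(z):=r\,\frac{g(z)g(1/z)}{g(r^2z)g(r^2/z)}=-\frac rz\,\frac{g(z)^2}{g(r^2/z)^2}.
\end{equation}
The function $\kappa$ is holomorphic and has no zero in $r^3<|z|<r^{-3}$, and
$\kappa(rz)\kappa(z/r)=f(z)$. The function $E$ is holomorphic in $r^2<|z|<r^{-2}$, where its only
zero is a double zero at $1$. The last expression in \eqref{eq:E} shows that
\begin{equation}\label{eq:unimod}
|E(rz)|=1\qquad\text{for }|z|=1.
\end{equation}
In Section~\ref{sec:Fourier} we check that, for $0<\theta<2\pi$,
\begin{equation}\label{eq:G}
E(e^{i\theta})=e^{-G(\theta)},\qquad
G(\theta):=\sum_{k\ge0}\frac{4\cosh(\nu_k(\pi-\theta))}{(2k+1)\sinh(\pi\nu_k)},\qquad
\nu_k:=\frac{(2k+1)\pi}{2\lambda}.
\end{equation}
The function $G$ is smooth and has minimum $G(\pi)=R$. In particular, $0\le E\le e^{-R}$ on the unit
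circle.

Define the normalized eigenvalue $t(z):=P(z)/\kappa(z)^N$. By Lemma~\ref{lem:inv},
\begin{equation}\label{eq:IR}
t(rz)\,t(z/r)=1+E(z)^nh(z)
\end{equation}
for a function $h$ which is holomorphic in $r^2<|z|<r^{-2}$. Both $t$ and $h$ are invariant under
$z\mapsto1/z$ and commute with complex conjugation. They are therefore real on the unit circle, and
\begin{equation}\label{eq:bdry}
|t(rz)|^2=|t(z/r)|^2=1+E(z)^nh(z)\qquad\text{for }|z|=1.
\end{equation}

\subsection{The asymptotic behaviour of the eigenvalue}

Consider the annulus $A=\{r\le|z|\le1/r\}$ and set
\[
D:=\max_{z\in A}\big||t(z)|^2-1\big|,\qquad C_0:=\frac6{1-r},\qquad\delta:=\frac1{8C_0^2}.
\]
The goal of this section is the following statement.

\begin{proposition}\label{prop:D}
If $2\le w\le\delta e^{nR}$, then $D\le2C_0we^{-nR}\le1/(4C_0)$.
\end{proposition}

It rests on two lemmas. The first turns a weak bound on $D$ into a strong one. The second provides
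the weak bound for large $\lambda$.

\begin{lemma}\label{lem:key}
If $D\le\frac14$, then $|h-w|\le C_0(Dw+1)$ on the unit circle, and $D\le2C_0we^{-nR}$.
\end{lemma}

\begin{lemma}\label{lem:start}
For fixed $N$ and $w$, the quantity $D$ is continuous in $r\in(0,1)$ and tends to $0$ as $r\to0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Keep $N$ and $w$ fixed. When $r$ decreases, $\delta$ and $R$ increase, so the hypothesis holds for
every $r'\in(0,r]$. By Lemma~\ref{lem:key}, at each such $r'$ the bound $D\le\frac14$ implies
$D\le1/(4C_0)<\frac14$. Thus $D$ never equals $\frac14$ on $(0,r]$. By Lemma~\ref{lem:start},
$D<\frac14$ on the whole interval, and Lemma~\ref{lem:key} applies at $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The idea is that $h(rz)$ is close to a function which is holomorphic in the unit disc. This controls
half of the Laurent coefficients of $h$, and the symmetry $h(z)=h(1/z)$ controls the other half.

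By \eqref{eq:E} and Lemma~\ref{lem:P}, the function
\[
U(z):=\frac{t(r^2z)}{E(rz)^n}=\frac{(-z)^nP(r^2z)}{g(rz)^Ng(r^5z)^N}
\]
extends holomorphically to $|z|<1/r$, with $U(0)=w$. Put $H(z):=h(rz)-w$. For $|z|=1$, equation
\eqref{eq:IR} at the point $rz$ reads $Ut=H+w+E(rz)^{-n}$, or equivalently
\begin{equation}\label{eq:split}
H-(U-w)=(H+w)\Big(1-\frac1t\Big)-\frac{E(rz)^{-n}}t.
\end{equation}
On the unit circle, $t$ is real, $t^2\ge\frac34$ and $t(1)>0$. Hence $t\ge\sqrt3/2$ there, and
\[
|1-1/t|=\frac{|t^2-1|}{t(t+1)}\le D,\qquad\frac1t\le\frac54.
\]

Expand $h(z)-w=\sum_{k\in\bbZ}h_kz^k$, where $h_k=h_{-k}$. The Fourier coefficients of $H$ are
$h_kr^k$. Let $\|\cdot\|$ be the $L^2$ norm for the uniform probability measure on the unit circle,
and let
\[
S:=\Big(\sum_{k\ge0}|h_k|^2r^{-2k}\Big)^{1/2}
\]
be the norm of the projection of $H$ on the frequencies $k\le0$. By symmetry, $\|H\|\le2S$. The
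function $U-w$ has only positive frequencies. Projecting \eqref{eq:split} and using
\eqref{eq:unimod}, we find
\[
S\le D(2S+w)+\tfrac54.
\]
Since $D\le\frac14$, this gives $S\le3(Dw+1)$. As $|h_k|\le Sr^{|k|}$, we conclude that
$|h-w|\le2S/(1-r)\le C_0(Dw+1)$ on the unit circle.

In particular $|h|\le2C_0w$ there, because $w\ge2$. Since $t$ has no zero in $A$, both the maximum
and the minimum of $|t|$ are attained on $\partial A$. By \eqref{eq:bdry},
\[
D=\max_{|z|=1}|E(z)^nh(z)|\le2C_0we^{-nR}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
The vector $\psi$ is continuous in $r$ because its eigenvalue is simple. Hence so are the
coefficients of $P$, and so is $D$.

Let $\sigma_\pm$ be the two alternating arrow configurations, labelled so that
$V(z)(\sigma_\pm,\sigma_\mp)=\alpha^{\pm1}c^N$. These two entries correspond to the only rows whose
vertices all have weight $c$. As $r\to0$, we have $c\to1$ and $a(0)=b(0)\to0$. So $V(1)$ tends to a
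matrix $V_0$ with just two non-zero entries, $\alpha^{\pm1}$, and with spectral radius $1$. Any limit
point $\psi_0$ of $\psi$ solves $V_0\psi_0=\psi_0$. This determines $\psi_0$: it is supported on
$\{\sigma_+,\sigma_-\}$, and $\psi_0(\sigma_+)=\alpha\psi_0(\sigma_-)>0$.

For $z\in A$ we have $|a|^2=|r/z|\,|1-rz|^2\le4$, and likewise $|b|^2\le4$. The entries of $V(z)$
are thus bounded uniformly in $r$ and $z\in A$. By \eqref{eq:ab}, the diagonal ones have modulus at
most $w(4r)^n$. The coordinate $\sigma_+$ of $V(z)\psi=P(z)\psi$ now gives
\[
P(z)\psi(\sigma_+)=\alpha c^N\psi(\sigma_-)+o(1),
\]
uniformly on $A$. Hence $P\to1$ uniformly on $A$. The same holds for $\kappa$, since
$|r^3z^{\pm1}|\le r^2$ on $A$.
\end{proof}

\section{Proofs of the theorems}

\subsection{From the inversion relation to the six-vertex model: proof of Theorem~\ref{thm:6V}}

Set $\kappa_1=\kappa(1)$, so that $\Lambda_N(w)/\kappa_1^N=t(1)$. By Proposition~\ref{prop:D},
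\[
|\log t(1)|\le D\le2C_0we^{-nR},
\]
which is \eqref{eq:upper}.

Suppose in addition that $w\ge4C_0$. Since $D\le1/(4C_0)$, Lemma~\ref{lem:key} gives $h\ge w/2$ on the
unit circle. There we have $0\le E^nh\le D\le1$, so \eqref{eq:bdry} yields
\[
\log|t(r^{\pm1}e^{i\theta})|=\tfrac12\log(1+E^nh)\ge\tfrac w8\,e^{-nG(\theta)}.
\]
The function $\log|t|$ is harmonic on $A$. The harmonic measure of $A$ seen from $1$ has a density
bounded away from $0$ on $\partial A$. Also, $G(\theta)=R+O(1/n)$ for $|\theta-\pi|\le n^{-1/2}$.
Therefore, with constants $c_1,c_2>0$ depending only on $\lambda$,
\[
\log t(1)\ge c_1w\int_0^{2\pi}e^{-nG(\theta)}d\theta\ge c_2\frac{we^{-nR}}{\sqrt n}.
\]
This proves \eqref{eq:lower}.\qed

\subsection{From the six-vertex to the random-cluster model: proof of Theorem~\ref{thm:RC}}

In this section we identify $\bbZ^2$ with the lattice $\bbL=\{(i,j)\in\bbZ^2:i+j\text{ even}\}$, whose
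edges are diagonals of unit squares. The point $x_{2m}$ becomes $(2m,0)$. The dual lattice $\bbL^*$
consists of the odd points and the other diagonals. A dual edge is open when the edge it crosses is
closed. Rectangles are regarded as subgraphs of $\bbL$, and $B_m=[-m,m]^2$.

We use the following standard facts, valid for all $q\ge1$
\cite[Theorems 3.8 and 4.19, Lemmas 4.13 and 4.14, Section 6.1]{Gri}.
\begin{itemize}
\item Random-cluster measures satisfy the FKG inequality, also after conditioning on the states of
some edges.
\item If $B$ is a finite subgraph and we condition on the states of any edges outside $B$, the
configuration in $B$ dominates $\phi^0_B$. Its law is $\phi^0_B$ if all other edges touching $B$ are
conditioned to be closed.
\item The measures $\phi^0$ and $\phi^1$ are invariant under the symmetries of the lattice, and
$\phi^1$ dominates $\phi^0$. Under $\phi^0$, the dual configuration has law $\phi^1$ on $\bbL^*$.
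\end{itemize}

By FKG, the sequence $\phi^0[0\lra(2m,0)]$ is supermultiplicative. Hence
\[
\tau:=\lim_{m\to\infty}-\tfrac1{2m}\log\phi^0[0\lra(2m,0)]\in[0,\infty)
\]
exists, and $\phi^0[0\lra(2m,0)]\le e^{-2m\tau}$. If $y\in\partial B_m$, then FKG and the reflection in
a side containing $y$ give $\phi^0[0\lra y]^2\le\phi^0[0\lra(2m,0)]$. Therefore
\begin{equation}\label{eq:arm}
\pi_m:=\phi^0[0\lra\partial B_m]\le4me^{-m\tau}.
\end{equation}
Our aim is to show that $\tau=R$.

\subsubsection{Correspondence between the two models on a cylinder}

For even $N=2n\ge4$ and even $M\ge2$, consider the part of $\bbL$ in $\bbR\times[0,M]$, modulo
translation by $(N,0)$. Let $\phi_{N,M}$ be the free measure on this cylinder. Let $K(\omega)$ be the
number of clusters that contain a cycle winding around it.

\begin{lemma}\label{lem:BKW}
For every $s\ge0$,
\[
F_N(s):=\lim_{M\to\infty}\frac1M\log\phi_{N,M}\big[e^{sNK}\big]
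=\log\frac{\Lambda_N(\sqrt q\,e^{sn})}{\Lambda_N(\sqrt q)}.
\]
\end{lemma}

\begin{proof}
Each unit square has exactly one open diagonal, primal or dual. Draw in the square the two quarter
circles of radius $\frac12$ centred at the other two corners. Close the curves by half circles around
the vertices of $\bbL$ on the top and bottom of the cylinder. The resulting loops form the boundary of
a neighbourhood of $\omega$.

The cylinder is planar, so by Euler's formula a cluster with $v$ vertices and $e$ edges is bounded by
$2-v+e$ loops. The total number of loops is thus $\ell(\omega)=2k(\omega)+o(\omega)-\text{const}$, and
$\phi_{N,M}[\omega]\propto\sqrt q^{\,\ell(\omega)}$. A cluster has two non-contractible boundary loops
if it contains a winding cycle, and none otherwise. Setting
\[
Z(w):=\sum_\omega\sqrt q^{\,\ell(\omega)-2K(\omega)}w^{2K(\omega)},
\]
we get $\phi_{N,M}[e^{sNK}]=Z(\sqrt qe^{sn})/Z(\sqrt q)$.

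Now orient the loops. Give an arc which turns by a signed angle $\theta$ the weight
$e^{\lambda\theta/2\pi}$. Give a crossing of the line $\{0\}\times\bbR$ the weight $\alpha$ or
$\alpha^{-1}$, according to whether it goes right or left. A contractible loop turns by $\pm2\pi$ and
has net crossing number $0$, so its two orientations contribute $e^\lambda+e^{-\lambda}=\sqrt q$. A
non-contractible loop turns by $0$ and has net crossing number $\pm1$, so it contributes $w$. Hence
$Z(w)$ is the total weight of the oriented configurations.

Record the directions in which the loops cross the sides of the squares, and sum over the rest. Each
square has two incoming and two outgoing arrows. If the incoming arrows lie on adjacent sides, one
drawing is compatible with them. Its two turns cancel, giving weight $1$. If they lie on opposite
sides, both drawings are compatible, giving $e^{\lambda/2}+e^{-\lambda/2}=c/a(0)$. Since $a(0)=b(0)$,
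\[
Z(w)=a(0)^{-NM}\,v_0^{\mathsf T}V(1)^Mv_1,
\]
where $v_0$ and $v_1$ collect the weights of the half circles. These vectors are non-negative, non-zero
and independent of the even integer $M$. They are supported on configurations with $n$ up arrows,
since each half circle has one end pointing up and one pointing down. By the Perron--Frobenius theorem,
$Z(w)^{1/M}\to a(0)^{-N}\Lambda_N(w)$.
\end{proof}

\begin{corollary}\label{cor:R}
As $N\to\infty$, we have $F_N(s)\to0$ if $0\le s<R$, and $F_N(s)\to\infty$ if $s>R$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:upper}. For the second, define $s_1<s_2$ by
\[
\sqrt q\,e^{n(s_1-R)}=\delta/n,\qquad\sqrt q\,e^{n(s_2-R)}=\delta.
\]
Both tend to $R$, and $s_2-s_1=(\log n)/n$. For large $n$, Theorem~\ref{thm:6V} gives
\[
F_N(s_2)-F_N(s_1)\ge\frac\delta{C\sqrt n}-\frac{C\delta}n\ge\frac\delta{2C\sqrt n}.
\]
By its definition, $F_N$ is non-negative and convex. For fixed $s>R$ and large $n$, it follows that
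\[
F_N(s)\ge(s-s_2)\frac{\delta\sqrt n}{2C\log n}\longrightarrow\infty.\qedhere
\]
\end{proof}

\subsubsection{Random-cluster estimates}

We now show that $F_N$ has its threshold at $\tau$. Corollary~\ref{cor:R} leaves room for a bounded
error in $F_N$, so we can afford to cut the cylinder open.

\begin{lemma}\label{lem:RC}
The sequence $(F_N(s))_N$ is bounded if $0\le s<\tau$, and unbounded if $s>\tau$.
\end{lemma}

\begin{proof}
Removing the $M$ edges of the column $[N-1,N]\times[0,M]$ leaves the rectangle
$Q=[0,N-1]\times[0,M]$. Let $\mathcal C$ be the event that these edges are closed. Given $\mathcal C$,
the configuration in $Q$ has law $\phi^0_Q$. Opening an edge multiplies the weight of a configuration by
at most $\sqrt q$. Hence, for every configuration $\eta$ in $Q$,
\begin{equation}\label{eq:cut}
\phi_{N,M}[\omega|_Q=\eta]\le(1+\sqrt q)^M\phi_{N,M}[\mathcal C]\,\phi^0_Q[\eta].
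\end{equation}
Summing over $\eta$ gives $\phi_{N,M}[\mathcal C]\ge(1+\sqrt q)^{-M}$.

\medskip\noindent\textbf{Case $s<\tau$.}
Let $K'$ be the number of clusters of $\omega|_Q$ which join the left and right sides of $Q$. Every
winding cycle contains such a crossing, so $K\le K'$.

Let $Y$ be a set of vertices on the left side. Let $\mathcal E_Y$ be the event that they lie in
distinct crossing clusters. Reveal these clusters one after the other. At each step, the law on the
unexplored subgraph is the free measure, which is dominated by $\phi^0$. Thus
$\phi^0_Q[\mathcal E_Y]\le\pi_{N-1}^{|Y|}$. Moreover,
\[
e^{sNK}\le(1+e^{sN})^{K'}\le\sum_Ye^{sN|Y|}\ind[\mathcal E_Y].
\]
The left side has at most $M$ vertices, so \eqref{eq:cut} gives
\[
F_N(s)\le\log(1+\sqrt q)+\log(1+e^{sN}\pi_{N-1}).
\]
This is bounded in $N$ by \eqref{eq:arm}.

\medskip\noindent\textbf{Case $s>\tau$.}
Fix $\varepsilon>0$ with $s>\tau+2\varepsilon$. Choose a large odd integer $m$, and then a large even
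integer $d\ge2m$, so that
\begin{equation}\label{eq:md}
2m^2\le e^{\varepsilon m}\qquad\text{and}\qquad
\phi^0_{B_d}[0\lra(2m,0)]\ge e^{-2m(\tau+\varepsilon)}.
\end{equation}
Let $N>2d$ be a multiple of $2m$.

We first show that long dual crossings are cheap. The square $[0,m]^2$ contains either an open path
from bottom to top or a dual-open path from left to right. As $m$ is odd, the quarter turn about its
centre exchanges $\bbL$ and $\bbL^*$. The $\phi^0$-probability of the second event thus equals the
$\phi^1$-probability of the first. Since $\phi^1$ dominates $\phi^0$, it is at least $\frac12$. So there
are two dual vertices, one on the left side and one on the right, which are dual-connected inside the
square with probability at least $1/(2m^2)$. Reflect this event successively in the vertical lines with
abscissae $m,2m,\dots$. By FKG and \eqref{eq:md},
\begin{equation}\label{eq:dual}
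\phi^0\big[[0,N]\times[0,m]\text{ has a dual-open crossing from left to right}\big]\ge e^{-\varepsilon N}.
\end{equation}

Take $M=4dJ$. For $0\le j<J$, call the part of the cylinder between heights $4dj$ and $4dj+2d$ a
\emph{thick band}, and the part between heights $4dj+2d$ and $4dj+2d+m$ a \emph{thin band}. Let
$\mathcal D$ be the event that no thin band contains an open path from its bottom to its top. Given
$\mathcal C$, this is a decreasing event in $Q$. Since $\phi^0$ dominates $\phi^0_Q$, FKG and
\eqref{eq:dual} give
\[
\phi_{N,M}[\mathcal D]\ge(1+\sqrt q)^{-M}e^{-\varepsilon NJ}.
\]

Now condition on all edges outside the thick bands. They determine $\mathcal D$. For each of the
$NJ/(2m)$ vertices $y=(2mi,4dj+d)$, require that $y$ be connected to $y+(2m,0)$ inside $y+B_d$. By FKG,
comparison with $\phi^0_{B_d}$ and \eqref{eq:md}, all these connections occur with conditional
probability at least $e^{-(\tau+\varepsilon)NJ}$. They produce a winding cycle in each thick band. On
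$\mathcal D$, these cycles lie in distinct clusters. Hence
\[
\phi_{N,M}[K\ge J]\ge(1+\sqrt q)^{-M}e^{-(\tau+2\varepsilon)NJ}.
\]
Letting $J\to\infty$, we obtain
\[
F_N(s)\ge\frac N{4d}(s-\tau-2\varepsilon)-\log(1+\sqrt q),
\]
which is unbounded in $N$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:RC}}

By Corollary~\ref{cor:R} and Lemma~\ref{lem:RC}, no number $s$ lies strictly between $\tau$ and $R$. So
$\tau=R$. This is item 3, apart from \eqref{eq:alt}, which is proved in Section~\ref{sec:Fourier}.

By \eqref{eq:arm}, the sequence $(\pi_m)$ is summable. In particular, $\phi^0$-almost surely there is no
infinite cluster. An open circuit surrounding $B_m$ contains a vertex $(j,0)$ with $j\ge m$, and this
vertex is connected to distance $j$. Such a circuit therefore exists with probability at most
$\sum_{j\ge m}\pi_j$, which tends to $0$. If all dual clusters are finite, every box is surrounded by an
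open circuit. Hence there is $\phi^0$-almost surely an infinite dual cluster. Duality gives item 2, and
item 1 follows.\qed

\subsection{From the random-cluster to the Potts model: proof of Theorem~\ref{thm:Potts}}

We use the Edwards--Sokal coupling \cite[Theorem 4.91]{Gri}. To sample $\mu^0_{\beta_c}$, give
independent uniform spins to the clusters of a sample of $\phi^0$. To sample $\mu^i_{\beta_c}$, do the
same for the finite clusters of a sample of $\phi^1$, and give spin $i$ to the remaining vertices. Thus
\[
\mu^i_{\beta_c}[\sigma_0=i]-\tfrac1q=(1-\tfrac1q)\,\phi^1[0\lra\infty],\qquad
\mu^0_{\beta_c}[\sigma_0=\sigma_x]-\tfrac1q=(1-\tfrac1q)\,\phi^0[0\lra x].
\]
Items 2 and 3 follow from Theorem~\ref{thm:RC}. The law of $\sigma_0$ is uniform under
$\mu^0_{\beta_c}$, and has its unique maximum at $i$ under $\mu^i_{\beta_c}$. So the $q+1$ measures are
distinct.

For ergodicity, place i.i.d.\ uniform spins on the vertices, independently of $\omega$. Colour each
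finite cluster with the spin of its lexicographically first vertex. Since $\phi^0$ has no infinite
cluster, each of the $q+1$ measures is then a translation-equivariant image of the product of $\phi^0$
or $\phi^1$ with an i.i.d.\ field. The measures $\phi^0$ and $\phi^1$ are ergodic
\cite[Section 4.3]{Gri} and the i.i.d.\ field is mixing. The product is therefore ergodic, and so is its
image.\qed

\section{Fourier computations}\label{sec:Fourier}

\paragraph{Proof of \eqref{eq:G}.}
Expanding the logarithms in the definition of $g$ gives
\[
\log g(z)=-\sum_{m\ge1}\frac{z^m}{m(1+r^{2m})}\qquad\text{for }|z|<1.
\]
For $z=e^{i\theta}$ we have $E(z)=r|1-z|^2|g(r^2z)|^{-4}$. Hence
\begin{equation}\label{eq:series}
-\log E(e^{i\theta})
=\lambda+2\sum_{m\ge1}\frac{\cos m\theta}m\Big(1-\frac{2r^{2m}}{1+r^{2m}}\Big)
=\lambda+2\sum_{m\ge1}\frac{\tanh(m\lambda)}m\cos m\theta,
\end{equation}
with convergence both in $L^2$ and at each point of $(0,2\pi)$. On the other hand, for $\nu>0$,
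\[
\frac1{2\pi}\int_0^{2\pi}\frac{\cosh(\nu(\pi-\theta))}{\sinh(\pi\nu)}e^{-im\theta}d\theta
=\frac\nu{\pi(\nu^2+m^2)}.
\]
The terms defining $G$ are positive and their integrals are summable. The $m$-th Fourier coefficient of
$G$ is therefore
\[
\frac2\lambda\sum_{k\ge0}\frac1{\nu_k^2+m^2}=\frac{\tanh(m\lambda)}m,
\]
by the partial fraction expansion of $\tanh$; the value at $m=0$ is $\lambda$. The functions $G(\theta)$
and $-\log E(e^{i\theta})$ are continuous on $(0,2\pi)$ and have the same Fourier coefficients, so they
are equal.\qed

\paragraph{Proof of \eqref{eq:alt}.}
Since $R=G(\pi)$, the identity is \eqref{eq:series} at $\theta=\pi$. As $\lambda\to0$, the term $k=0$
dominates \eqref{eq:R}, so $R\sim8e^{-\pi^2/(2\lambda)}$. Finally, $\sqrt{q-4}=2\sinh\lambda$ and
$1/\lambda-1/\sinh\lambda\to0$.\qed

\begin{thebibliography}{99}

\bibitem{Bax73} R.~J. Baxter, \emph{Potts model at the critical temperature},
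J. Phys. C 6 (1973), L445--L448.

\bibitem{Bax82} R.~J. Baxter, \emph{The inversion relation method for some two-dimensional exactly
solved models in lattice statistics}, J. Stat. Phys. 28 (1982), 1--41.

\bibitem{BaxBook} R.~J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics},
Academic Press, 1982.

\bibitem{Bax16} R.~J. Baxter, \emph{Surface and corner free energies of the self-dual Potts model},
arXiv:1606.01616.

\bibitem{BKW} R.~J. Baxter, S.~B. Kelland and F.~Y. Wu, \emph{Equivalence of the Potts model or Whitney
polynomial with an ice-type model}, J. Phys. A 9 (1976), 397--406.

\bibitem{BD} V.~Beffara and H.~Duminil-Copin, \emph{The self-dual point of the two-dimensional
random-cluster model is critical for $q\ge1$}, Probab. Theory Related Fields 153 (2012), 511--542.

\bibitem{BJ} C.~Borgs and W.~Janke, \emph{An explicit formula for the interface tension of the 2D Potts
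model}, J. Phys. I France 2 (1992), 2011--2018.

\bibitem{BW} E.~Buffenoir and S.~Wallon, \emph{The correlation length of the Potts model at the
first-order transition point}, J. Phys. A 26 (1993), 3045.

\bibitem{DA} L.~D'Alimonte, \emph{Baxter's formulas for planar critical FK-percolation with $q>4$ and the
isotropic antiferroelectric 6-vertex model}, arXiv:2612.13690.

\bibitem{DGHMT} H.~Duminil-Copin, M.~Gagnebin, M.~Harel, I.~Manolescu and V.~Tassion,
\emph{Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$},
Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021), 1363--1413; arXiv:1611.09877.

\bibitem{DKKMT} H.~Duminil-Copin, K.~K. Kozlowski, D.~Krachun, I.~Manolescu and T.~Tikhonovskaia,
\emph{On the six-vertex model's free energy}, Comm. Math. Phys. 395 (2022); arXiv:2012.11675.

\bibitem{DST} H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion, \emph{Continuity of the phase transition
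for planar random-cluster and Potts models with $1\le q\le4$}, Comm. Math. Phys. 349 (2017), 47--107.

\bibitem{Gri} G.~Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

\bibitem{KP} A.~Kl\"umper and P.~A. Pearce, \emph{Conformal weights of RSOS lattice models and their
fusion hierarchies}, Physica A 183 (1992), 304--350.

\bibitem{KSZ} A.~Kl\"umper, A.~Schadschneider and J.~Zittartz, \emph{Inversion relations, phase
transitions and transfer matrix excitations for special spin models in two dimensions},
Z. Phys. B 76 (1989), 247--258.

\bibitem{KRS} P.~P. Kulish, N.~Yu. Reshetikhin and E.~K. Sklyanin, \emph{Yang--Baxter equation and
representation theory: I}, Lett. Math. Phys. 5 (1981), 393--403.

\bibitem{LW} E.~H. Lieb and F.~Y. Wu, \emph{Two-dimensional ferroelectric models}, in Phase Transitions
and Critical Phenomena, vol.~1, Academic Press, 1972.

\bibitem{Pea} P.~A. Pearce, \emph{Transfer-matrix inversion identities for exactly solvable lattice-spin
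models}, Phys. Rev. Lett. 58 (1987), 1502--1504.

\bibitem{RS} G.~Ray and Y.~Spinka, \emph{A short proof of the discontinuity of phase transition in the
planar random-cluster model with $q>4$}, Comm. Math. Phys. 378 (2020); arXiv:1904.10557.

\bibitem{Str} Yu.~G. Stroganov, \emph{A new calculation method for partition functions in some lattice
models}, Phys. Lett. A 74 (1979), 116--118.

\bibitem{YY} C.~N. Yang and C.~P. Yang, \emph{One-dimensional chain of anisotropic spin-spin
interactions. I}, Phys. Rev. 150 (1966), 321--327.

\end{thebibliography}

\end{document}
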